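# A short proof of Kwong's reverse isoperimetric inequality and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwong proved that, under lower bounds on the Ricci curvature and on the cut distance of the boundary, the ball in a space form is the unique maximizer of the area-to-volume ratio. We give a one-page proof, equality case included, that uses only normal coordinates and the Riccati equation. One further paragraph settles the equality case of Kwong's stronger integral inequality, for all dimensions and curvature bounds at once and without compactness.

## 1. Statements and background

Throughout, $(\Omega,g)$ is a connected, metrically complete Riemannian manifold of dimension $n=m+1\ge2$, with nonempty smooth boundary $\Sigma$ and
$$\operatorname{Ric}\ge mk\,g,\qquad k\in\mathbb R .$$
For $p\in\Sigma$, let $\gamma_p$ be the unit-speed inward normal geodesic from $p$. The cut function is
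$$c(p)=\sup\{t: d(\gamma_p(t),\Sigma)=t\}\in(0,\infty].$$
The mean curvature $H$ is normalized to equal $m$ on the boundary of the Euclidean unit ball. We write $|\cdot|$ for volume or area, and $B(b)$ for the closed ball of radius $b$ in the simply connected $n$-dimensional space form of curvature $k$.

Let $s$ solve $s''+ks=0$, $s(0)=0$, $s'(0)=1$. Put $R=\pi/\sqrt k$ if $k>0$ and $R=\infty$ otherwise. For $0<b<R$ set
$$\lambda(b)=\frac{s'(b)}{s(b)},\qquad \sigma_b(t)=\frac{s(b-t)}{s(b)}=s'(t)-\lambda(b)s(t),\qquad h(b)=\int_0^b\sigma_b^m\,dt=\frac{|B(b)|}{|\partial B(b)|}.$$
Since $\lambda'=-s^{-2}<0$, the integrand increases with $b$, so $h$ is strictly increasing. For $k\le0$ we also allow $b=\infty$ by taking limits:
$$\lambda(\infty)=\sqrt{-k},\qquad \sigma_\infty(t)=e^{-\sqrt{-k}\,t},\qquad h(\infty)=\int_0^\infty\sigma_\infty^m\,dt .$$

The main theorem is the following [K, Theorem 1].

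**Theorem 1.** *Suppose that $\Sigma$ is compact and $c\ge l$ on $\Sigma$, where $0<l<\infty$. Then $l<R$ and*
$$\frac{|\Sigma|}{|\Omega|}\le\frac{|\partial B(l)|}{|B(l)|},$$
*with equality if and only if $\Omega$ is isometric to $B(l)$.*

We also prove its two stronger forms [K, Theorem 7 and Corollary 4].

**Theorem 2.** *The following hold whether or not $\Sigma$ is compact.*

*(a) For every $p\in\Sigma$ we have $H(p)\le m\lambda(c(p))$, and $c(p)<R$ if $k>0$. Moreover,*
$$|\Omega|\ge\int_\Sigma h(c(p))\,dS.\tag{1}$$

*(b) If $|\Omega|<\infty$ and equality holds in (1), then $g=dt^2+\sigma_{c(p)}(t)^2g_\Sigma$ in normal coordinates $(p,t)$, $0\le t<c(p)$.*

*(c) If $|\Omega|<\infty$, equality holds in (1) if and only if either $\Omega$ is isometric to a ball $B(l)$, or $k<0$ and $\Omega$ is isometric to the cusp $\big(\Sigma\times[0,\infty),\ dt^2+e^{-2\sqrt{-k}\,t}g_\Sigma\big)$. In particular, the only compact equality cases are balls.*

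**Theorem 3.** *If $k\ge0$, Theorem 1 remains true when the hypothesis $c\ge l$ is weakened to $\int_\Sigma c\,dS\ge l\,|\Sigma|$.*

### Previous proofs

These results are due to Kwong, except that (c) is proved in [K] only for compact $\Omega$. His are the only earlier proofs I know of. They rest on the following ingredients.

* The inequality comes from a Jacobian estimate in normal coordinates. This is derived from Peixoto's theory of generalized convex functions, together with an estimate of Ge [G] when $k>0$.
* The equality case of Theorem 1 is deduced from Kasue's rigidity theorem for the inscribed radius [Ka, Theorem A], the boundary analogue of Cheng's maximal diameter theorem. For other proofs of that theorem and related rigidity results, see [L, G, S].
* The compact case of Theorem 2(c) is deduced from the Heintze–Karcher equality analysis [HK], followed by four cases. For $n\ge3$ it uses Kasue's theorem. For $n=2$, $k=0$ it uses a theorem of Ros. For $n=2$, $k>0$ it uses Gauss–Bonnet and Fenchel's theorem. For $n=2$, $k<0$ it uses Gauss–Bonnet and a Lorentzian Fenchel theorem.

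### What is new

The proof below uses none of these theorems. It invokes no other comparison theorem, rigidity theorem or maximum principle in their place.

As in [HK, K], we integrate a Jacobian in normal coordinates. A single completed square, formula (3), gives both the inequality and the metric in the equality case. That metric shows directly that the normal geodesics meet at one point, and the exponential map at that point is the required isometry. When $c$ is not known to be constant, one observation replaces the four cases above: a nonconstant $c$ would let a normal geodesic minimize beyond its cut point. This also gives the noncompact case of Theorem 2(c).

The individual devices are classical. Multiplying the Riccati equation by $s^2$ is a standard route to mean curvature comparison (see [WW, §2]); here it is run backwards from the cut point. Recognizing a round sphere from smoothness at a pole is familiar from Obata's theorem. The observation in Section 4 is a form of the string property of evolutes, which also underlies Jacobi's envelope theorem. Evolutes are used in a different way in [KPW], to express the Heintze–Karcher deficit in space forms.

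## 2. Normal coordinates

We use the following standard facts, which involve no curvature assumption. See [S, §§2–3] for the cut locus of a boundary and [P] for the Riccati equation.

The function $c:\Sigma\to(0,\infty]$ is continuous. Every point of $\Omega$ has the form $\Phi(p,t):=\gamma_p(t)$ with $t\le c(p)$, and its distance to $\Sigma$ is then $t$. The map $\Phi$ is a diffeomorphism from
$$D=\{(p,t):p\in\Sigma,\ 0\le t<c(p)\}$$
onto an open subset of $\Omega$. If $c(p)<\infty$, then $\gamma_p(c(p))$ is an interior point, so $\Phi$ is also defined and smooth near $(p,c(p))$.

On $D$ we have $\Phi^*g=dt^2+g_t$, with $g_0=g_\Sigma$. Write the volume element as $J\,dt\,dS$, so that $J(p,0)=1$. Let $A$ be the shape operator of the level sets of $t$, and let $H=\operatorname{tr}A$. With primes denoting $\partial_t$,
$$g_t'=-2g_t(A\,\cdot,\cdot),\qquad J'=-HJ,\qquad H'=|A|^2+\operatorname{Ric}(\partial_t,\partial_t).\tag{2}$$

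## 3. Proof of Theorem 1 and of Theorem 2(a), (b)

**Step 1: the inequality.** Fix $p\in\Sigma$. For any solution $\sigma$ of $\sigma''+k\sigma=0$, the last equation in (2) gives, on $[0,c(p))$,
$$\big(\sigma^2H+m\sigma\sigma'\big)'=|\sigma A+\sigma' I|^2+\sigma^2\big(\operatorname{Ric}(\partial_t,\partial_t)-mk\big)\ \ge 0.\tag{3}$$
Take $\sigma=\sigma_b$ with $0<b<\min\{c(p),R\}$. The function being differentiated vanishes at $t=b$, so it is nonpositive on $[0,b]$. That is,
$$-J'/J=H\le-m\sigma_b'/\sigma_b\quad\text{on }[0,b).$$
Evaluating at $t=0$ gives $H(p)\le m\lambda(b)$, and integrating gives $J\ge\sigma_b^m$ on $[0,b)$.

If $k>0$, then $\lambda(b)\to-\infty$ as $b\uparrow R$, so the first of these bounds forces $c(p)<R$. For every $k$ we may therefore let $b\uparrow c(p)$. We obtain $H(p)\le m\lambda(c(p))$ and $J\ge\sigma_{c(p)}^m$. Hence
$$|\Omega|\ \ge\int_\Sigma\int_0^{c(p)}J\,dt\,dS\ \ge\int_\Sigma\int_0^{c(p)}\sigma_{c(p)}^m\,dt\,dS=\int_\Sigma h(c)\,dS .$$
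This is Theorem 2(a).

**Step 2: the metric in the equality case.** Suppose that $|\Omega|<\infty$ and equality holds in (1). By continuity, $J=\sigma^m$ throughout $D$, where $\sigma=\sigma_{c(p)}$. Thus $H=-m\sigma'/\sigma$, so the left side of (3) vanishes. Therefore $A=-(\sigma'/\sigma)I$, and the first equation in (2) integrates to
$$\Phi^*g=dt^2+\sigma_{c(p)}(t)^2g_\Sigma\quad\text{on }D.\tag{4}$$
This is Theorem 2(b).

**Step 3: the ball.** *If (4) holds and $c\equiv l<\infty$ on a component $\Sigma_0$ of $\Sigma$, then $\Omega$ is isometric to $B(l)$.*

By (4) and continuity, for $v\in T_p\Sigma_0$ and $0\le r\le l$,
$$|d\Phi_{(p,\,l-r)}(v,0)|=\frac{s(r)}{s(l)}\,|v|.\tag{5}$$
At $r=0$ this says that $\Phi(\cdot,l)$ has zero differential, so it maps $\Sigma_0$ to a single point $o$. Let $S\subset T_o\Omega$ be the unit sphere, and define $\nu:\Sigma_0\to S$ by $\nu(p)=-\gamma_p'(l)$. Then
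$$\Phi(p,l-r)=\exp_o(r\nu(p)).\tag{6}$$
Insert (6) into (5), divide by $r$, and let $r\to0$. This gives $|d\nu(v)|=|v|/s(l)$. So $\nu$ is a local isometry from the complete manifold $(\Sigma_0,s(l)^{-2}g_\Sigma)$ to the connected manifold $S$, and hence is onto. It is injective because $p=\exp_o(l\nu(p))$.

Now (4) and (6) say that, on the closed ball of radius $l$ in $T_o\Omega$,
$$\exp_o^*g=dr^2+s(r)^2g_S ,$$
which is the metric of $B(l)$. On this ball $\exp_o$ is injective, because $\Phi$ is injective on $D$ and only the origin is sent to distance $l$ from $\Sigma$. Its image is compact. The image is also open, being the union of $\Phi(\Sigma_0\times[0,l))$ and a neighbourhood of $o$. So the image is all of $\Omega$, which proves the claim.

**Conclusion.** Under the hypotheses of Theorem 1, Step 1 gives $l<R$ and
$$|\Omega|\ge\int_\Sigma h(c)\,dS\ge h(l)\,|\Sigma|.$$
If $|\Omega|=h(l)|\Sigma|$, then equality holds in (1), and $c\equiv l$ because $c$ is continuous and $h$ is strictly increasing. By Steps 2 and 3, $\Omega$ is isometric to $B(l)$. The converse is immediate. ∎

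## 4. Proof of Theorem 2(c)

Balls have $c\equiv l$ and cusps have $c\equiv\infty$. Both give equality in (1) by the definition of $h$.

Conversely, suppose that $|\Omega|<\infty$ and equality holds in (1). By Step 2, $H(p)=m\lambda(c(p))$ on $\Sigma$. Since $\lambda'<0$, the function $c$ is smooth on the open set $U=\{c<\infty\}$. So is the cut point map $q(p)=\Phi(p,c(p))$. Letting $t\uparrow c(p)$ in (4) gives $d\Phi_{(p,c(p))}(v,0)=0$, and hence
$$dq(v)=dc(v)\,\gamma_p'(c(p))\qquad(p\in U,\ v\in T_p\Sigma).\tag{7}$$

*We claim that $dc=0$ on $U$.* If $dc_p\ne0$, there is a smooth curve $\alpha:[0,\varepsilon]\to U$ with $\alpha(0)=p$ and $c(\alpha(\tau))=c(p)+\tau$. By (7), $q\circ\alpha$ has unit speed. Follow $\gamma_p$ from $p$ to $q(p)$, and then follow $q\circ\alpha$. This path has length $c(p)+\varepsilon$, and its endpoint $q(\alpha(\varepsilon))$ is at distance $c(\alpha(\varepsilon))=c(p)+\varepsilon$ from $\Sigma$. It is therefore a shortest path from $\Sigma$, hence an unbroken geodesic, hence $\gamma_p$ itself. So $\gamma_p$ minimizes the distance to $\Sigma$ beyond time $c(p)$, a contradiction.

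If $c$ takes a finite value $l$, the set $\{c=l\}$ is closed by continuity and open by the claim. It therefore contains a component of $\Sigma$, and Step 3 shows that $\Omega$ is isometric to $B(l)$.

Otherwise $c\equiv\infty$, so $k\le0$. Then $\Phi$ maps $D=\Sigma\times[0,\infty)$ diffeomorphically onto $\Omega$, and (4) is the cusp metric. Finite volume excludes $k=0$. ∎

## 5. Proof of Theorem 3

We first check that $h$ is convex. For $k=0$ we have $h(b)=b/n$. For $k>0$, the function $h(b)=b\int_0^1\big(s(bu)/s(b)\big)^m\,du$ is smooth on $[0,R)$. From $(s^mh)'=s^m$ we get
$$sh'+ms'h=s .$$
Differentiate this equation twice and add $k$ times the original equation. The result is $sh'''+(m+2)s'h''=2mk\,sh'$, that is,
$$(s^{m+2}h'')'=2mk\,s^{m+2}h'\ge0 .$$
Since $s^{m+2}h''$ vanishes at $0$, it follows that $h''\ge0$.

Theorem 2(a) gives $l<R$. By (1), Jensen's inequality and the monotonicity of $h$,
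$$|\Omega|\ge\int_\Sigma h(c)\,dS\ge h(l)\,|\Sigma|.$$
If $|\Omega|=h(l)|\Sigma|$, then $\Omega$ is a ball $B(l')$ by Theorem 2(c). Then $h(l')=h(l)$, so $l'=l$. The converse is immediate. ∎

**Remark.** For smooth boundary, the same argument also gives the Heintze–Karcher–Ros type inequality [K, Theorem 3] with its equality case. Let $\Omega$ be compact, and suppose that $H(p)=m\lambda(b(p))$ for a function $b:\Sigma\to(0,R)$. Then $c\le b$ by Theorem 2(a). For $\sigma=\sigma_{b(p)}$, the function differentiated in (3) vanishes at $t=0$, so it is nonnegative, and hence $J\le\sigma_{b(p)}^m$ on $D$. The complement of $\Phi(D)$ has measure zero, being the image of the graph of $c$ under the smooth map $\Phi$. Therefore $|\Omega|\le\int_\Sigma h(b)\,dS$. Equality forces $c=b$, hence equality in (1), so it holds exactly for the balls $B(l)$.
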